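# The slab minimizes fractional Poincaré constants among convex sets of given inradius

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chowdhury, Csató, Roy and Sk proved that the regional and the Dirichlet fractional Poincaré constants of a slab equal those of its cross-section. We prove that the slab's constant is valid on every convex set with the same inradius, in every dimension. This holds for the regional inequality with $p=2$, and for the Dirichlet inequality with every $1<p<\infty$. In both cases we determine all extremal sets.

## 1. Introduction

Let $n\ge2$, $1<p<\infty$, $0<s<1$ and $\alpha=sp$. For $D\subset\mathbb R^n$ put
$$
\mathcal E_D(u)=c_{n,\alpha}\iint_{D\times D}\frac{|u(x)-u(y)|^p}{|x-y|^{n+\alpha}}\,dx\,dy,\qquad
c_{n,\alpha}=\frac{2}{\int_{\mathbb S^{n-1}}|\theta_1|^\alpha d\theta}=\frac{\Gamma(\frac{n+\alpha}2)}{\pi^{\frac{n-1}2}\Gamma(\frac{1+\alpha}2)}.
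$$
We use the same notation in dimension one, where $c_{1,\alpha}=1$. This normalization differs from those of [8, 14] only by a factor independent of $n$. The *regional* and the *Dirichlet* Poincaré constants of an open set $\Omega$ are
$$
P^1(\Omega)=\inf\frac{\mathcal E_\Omega(u)}{\int|u|^p},\qquad P^2(\Omega)=\inf\frac{\mathcal E_{\mathbb R^n}(u)}{\int|u|^p},
$$
with infima over $0\neq u\in C_c^\infty(\Omega)$. Write $\Lambda_i=P^i((-1,1))$. One has $\Lambda_2>0$ always, and $\Lambda_1>0$ if and only if $\alpha>1$ (see [14]). The *inradius* of $\Omega$ is the supremum of the radii of the balls it contains.

### Previous results

The main result of [8] says that, for $p=2$,
$$
P^i\big(\mathbb R^{n-1}\times(-r,r)\big)=\Lambda_i\,r^{-\alpha},\qquad i=1,2. \tag{1}
$$
The Dirichlet identity is proved there for all cylinders with bounded cross-section; see also [1]. Mohanta and Sk [14] extended these results to all $p>1$.

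In the local case, the Hersch–Protter inequality [10, 15], extended to the $p$-Laplacian by Kajikiya [11], says that the slab is optimal among all convex sets of given inradius. The best fractional results known to us are as follows.

* For $P^2$ with $p=2$, the sharp bound follows from the multiple-integral inequalities of Bañuelos, Latała and Méndez-Hernández [2] in the plane, and of Méndez-Hernández [13] in all dimensions. This method uses the linear semigroup.
* For $P^2$ with $p\ne2$, bounds $P^2(\Omega)\ge c\,r^{-\alpha}$ follow from the Hardy inequalities of Brasco and Cinti [5] and of Bianchi, Brasco and Zagati [4].
* For $P^1$, such bounds follow from the Hardy inequalities of Loss and Sloane [12].

In the last two cases one obtains a Hardy constant in place of $\Lambda_i$. For the ordinary Laplacian this is the difference between $1/4$ and $\pi^2/4$.

The slicing argument of [8] gives the slab's constant for sets contained in a slab of width $2r$. However, a convex set of inradius $r$ can have minimal width of order $r\sqrt n$, as the regular simplex does.

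### New results

Say that $\Omega$ is *asymptotic to a slab of width $2r$* if there are points $x_j\in\mathbb R^n$ and a unit vector $e$ such that
$$
1_{\Omega-x_j}\to1_{\{y:\,|y\cdot e|<r\}}\quad\text{in }L^1_{\rm loc}(\mathbb R^n).
$$
Slabs and half-slabs have this property. Bounded sets do not.

**Theorem A (regional).** *Let $p=2$ and $\frac12<s<1$. Every open convex set $\Omega\subset\mathbb R^n$ of inradius $r\in(0,\infty)$ satisfies*
$$
P^1(\Omega)\ge \Lambda_1\,r^{-2s}.
$$
*Equality holds if and only if $\Omega$ is asymptotic to a slab of width $2r$.*

**Theorem B (Dirichlet).** *Let $1<p<\infty$ and $0<s<1$. Every open convex set $\Omega\subset\mathbb R^n$ of inradius $r\in(0,\infty)$ satisfies*
$$
P^2(\Omega)\ge \Lambda_2\,r^{-sp}.
$$
*Equality holds if and only if $\Omega$ is asymptotic to a slab of width $2r$.*

To our knowledge both theorems are new, except for the inequality in Theorem B when $p=2$ [2, 13].

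We do not obtain the sharp regional bound for $p\ne2$. Part (a) of the next result gives it within a factor $2$, uniformly in $n$, $s$ and $p$.

**Proposition C.** *Let $1<p<\infty$ and $0<s<1$.*

*(a) Every open convex $\Omega$ of inradius $r\in(0,\infty)$ satisfies $P^1(\Omega)\ge\frac12\Lambda_1r^{-sp}$.*

*(b) $P^1(\mathbb R^{n-k}\times\omega)=P^1(\omega)$ for every nonempty bounded open $\omega\subset\mathbb R^k$, $1\le k<n$.*

*(c) If $sp\le1$, then $P^1(\Omega)=0$ for every nonempty open $\Omega$ with locally Lipschitz boundary.*

Part (b) is proved in [8, 14] when $\omega$ is an interval. Part (c) answers, for locally Lipschitz sets, the question of [8] whether $P^1$ vanishes on every unbounded domain when $p=2$ and $s<\frac12$.

The main new ingredient in Theorem A is a one-dimensional Poincaré inequality that improves as the barycenter of $u^2$ moves off center (Proposition 4). The improvement matches a moment inequality on the polar body of $\Omega$. For Theorem B we transplant the one-dimensional ground state, as in the local proof [11], and control the nonlocal terms by comparison with reflected Brownian motion.

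## 2. Preliminaries

Let $G$ and $g$ be standard Gaussian variables in $\mathbb R^n$ and $\mathbb R$. Let $\mathbb E$ denote expectation in these variables, and put $m=\mathbb E|g|^\alpha$. Polar coordinates give, for measurable $\psi\ge0$,
$$
c_{n,\alpha}\int_{\mathbb R^n}\frac{\psi(z)}{|z|^{n+\alpha}}\,dz=\frac1m\int_{\mathbb R}\mathbb E\,\psi(tG)\,\frac{dt}{|t|^{1+\alpha}}. \tag{2}
$$
The same formula holds in dimension one.

For $\theta\in\mathbb R^n\setminus\{0\}$ and $y\in\theta^\perp$, set $I_{y,\theta}=\{t:y+t\theta\in\Omega\}$ and $u_{y,\theta}(t)=u(y+t\theta)$. Let $\sigma_\theta$ be $|\theta|$ times Lebesgue measure on $\theta^\perp$, so that $dx=dt\,d\sigma_\theta(y)$ for $x=y+t\theta$. Then (2) gives the slicing formula of Loss and Sloane [12] in the form
$$
\mathcal E_\Omega(u)=\frac1m\,\mathbb E\int_{G^\perp}\mathcal E_{I_{y,G}}(u_{y,G})\,d\sigma_G(y). \tag{3}
$$

If $f$ is Lipschitz on an interval $I$ of length $2L$ and vanishes at both endpoints, then scaling and approximation in $W^{1,p}_0(I)$ give
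$$
\mathcal E_I(f)\ge\Lambda_1L^{-\alpha}\int_I|f|^p. \tag{4}
$$

Let $\Omega$ be open and convex, with inradius $r\in(0,\infty)$. For $x\in\Omega$, the polar body
$$
K_x=\{z: z\cdot(y-x)\le1\text{ for all }y\in\Omega\}
$$
is compact and convex and contains $0$. Writing $h_K(\theta)=\max_{z\in K}z\cdot\theta$, we have
$$
\Omega-x=\{h_{K_x}<1\},\qquad \rho(x,\theta):=\sup\{t:x+t\theta\in\Omega\}=\frac1{h_{K_x}(\theta)}. \tag{5}
$$

**Lemma 1.** *For each $x\in\Omega$ there is a random vector $Z$, taking finitely many values in $K_x$, with $\mathbb E_ZZ=0$ and $\mathbb E_Z|Z|\ge1/r$.*

*Proof.* Otherwise the compact set $\operatorname{conv}\{(z,|z|):z\in K_x\}$ is disjoint from the ray $\{0\}\times[1/r,\infty)$. Strict separation gives $y\in\mathbb R^n$ and $R,\gamma\in\mathbb R$ with
$$
y\cdot z+R|z|<\gamma<R/r\qquad\text{for all }z\in K_x.
$$
Taking $z=0$ shows that $\gamma>0$, so we may normalize $\gamma=1$. Then $R>r$, and by (5) the ball of radius $R$ about $x+y$ lies in $\Omega$. This is a contradiction. ∎

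The next lemma, together with the lower bounds, gives the "if" parts of the equality statements in Theorems A and B.

**Lemma 2.** *If $\Omega$ is asymptotic to a slab $S$ of width $2r$, then $P^i(\Omega)\le\Lambda_ir^{-\alpha}$ for $i=1,2$.*

*Proof.* Put $\Omega_j=\Omega-x_j$. Passing to a subsequence, assume $1_{\Omega_j}\to1_S$ almost everywhere. Let $u\in C_c^\infty(S)$, and choose $\varepsilon>0$ smaller than the distance from $\operatorname{supp}u$ to $\partial S$.

If a point of $\operatorname{supp}u$ lies outside $\Omega_j$, then by convexity $\Omega_j$ misses half of the $\varepsilon$-ball about that point. This is impossible for large $j$. Hence $u\in C_c^\infty(\Omega_j)$ for large $j$. Also $\mathcal E_{\Omega_j}(u)\to\mathcal E_S(u)$ by dominated convergence. Thus $P^i(\Omega)\le P^i(S)$, and (1) applies. ∎

## 3. A one-dimensional inequality involving the barycenter

We first prove two inequalities that need a boundary condition at only one endpoint. The second uses the classical reflection positivity of the kernel.

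**Lemma 3.** *Let $A>0$ and let $f$ be Lipschitz on $[0,2A]$, with $f(0)=0$.*

*(a) For every $p$, $\ \mathcal E_{(0,A)}(f)\ge\frac12\Lambda_1A^{-\alpha}\int_0^A|f|^p$.*

*(b) For $p=2$, $\ \mathcal E_{(0,2A)}(f)\ge\Lambda_1A^{-\alpha}\int_0^Af^2$.*

*Proof.* For $0<t<A$ let $f_\pm(t)=f(A\pm t)$, and define
$$
\mathcal C(\phi,\psi)=\int_0^A\!\!\int_0^A\frac{|\phi(t)-\psi(\tau)|^p}{(t+\tau)^{1+\alpha}}\,dt\,d\tau .
$$
The even extension of $f_-$ vanishes at $\pm A$. Applying (4) to it and dividing by $2$ gives
$$
\mathcal E_{(0,A)}(f_-)+\mathcal C(f_-,f_-)\ge\Lambda_1A^{-\alpha}\int_0^A|f|^p. \tag{6}
$$
Since $t+\tau\ge|t-\tau|$, we have $\mathcal C(f_-,f_-)\le\mathcal E_{(0,A)}(f_-)=\mathcal E_{(0,A)}(f)$. This proves (a).

Now let $p=2$ and $w=f_--f_+$. Expanding the squares gives
$$
2\mathcal C(f_-,f_+)-\mathcal C(f_-,f_-)-\mathcal C(f_+,f_+)=2\int_0^A\!\!\int_0^A\frac{w(t)w(\tau)}{(t+\tau)^{1+\alpha}}\,dt\,d\tau .
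$$
All these integrals converge absolutely, because their numerators are $O((t+\tau)^2)$. The right side equals
$$
\frac2{\Gamma(1+\alpha)}\int_0^\infty\kappa^\alpha\Big(\int_0^Aw(t)e^{-\kappa t}dt\Big)^2d\kappa\ge0 .
$$
Therefore
$$
\mathcal E_{(0,2A)}(f)\ge\mathcal E_{(0,A)}(f_-)+2\mathcal C(f_-,f_+)\ge \mathcal E_{(0,A)}(f_-)+\mathcal C(f_-,f_-),
$$
and (6) proves (b). ∎

**Proposition 4.** *Let $p=2$ and $1<\alpha<2$. Let $I$ be a bounded open interval and $0\ne f\in C_c^\infty(I)$. Let $A,B$ be the distances from $\bar t=\int tf^2\big/\int f^2$ to the endpoints of $I$. Then*
$$
\mathcal E_I(f)\ge\Lambda_1\,\Psi(A,B)\int f^2,\qquad \Psi(A,B)=\Big(\frac{A+B}2\Big)^{\alpha-2}(AB)^{1-\alpha}.
$$

*Proof.* By scaling, assume $I=(-1,1)$ and $\int f^2=1$. The claim is then $\mathcal E_I(f)\ge\Lambda_1(1-\bar t^{\,2})^{1-\alpha}$. Define $\zeta\in(0,1]$ by $\mathcal E_I(f)=\Lambda_1\zeta^{1-\alpha}$. We must prove
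$$
\bar t^{\,2}\le1-\zeta. \tag{7}
$$
Let $v=\int t^2f^2$, so that $\bar t^{\,2}\le v$.

*Step 1: mass near the endpoints.* Let $\eta_0=\min\{\zeta,\frac12\}$ and $0<\eta\le\eta_0$. Apply Lemma 3(b) on the disjoint intervals $(-1,-1+2\eta)$ and $(1-2\eta,1)$, reflecting the second. This gives
$$
\int_{|t|>1-\eta}f^2\le\eta^\alpha\zeta^{1-\alpha}\le\eta .
$$
Since $1-t^2=\int_0^{1-|t|}2(1-\eta)\,d\eta$, Fubini's theorem yields
$$
1-v\ge\int_0^{\eta_0}2(1-\eta)^2d\eta=2\eta_0-2\eta_0^2+\tfrac23\eta_0^3 .
$$
If $\zeta\le\frac12$, the right side is at least $\zeta$. If $\zeta\ge\frac12$, it equals $\frac7{12}$. Thus (7) holds whenever $\zeta\le\frac7{12}$. In the remaining case we know that
$$
\zeta>\tfrac7{12}\qquad\text{and}\qquad v\le\tfrac5{12}. \tag{8}
$$

*Step 2: the odd part.* Split $f=f_e+f_o$ into its even and odd parts, and let $\beta=\int f_o^2$. By reflection symmetry, $\mathcal E_I(f)=\mathcal E_I(f_e)+\mathcal E_I(f_o)$. Apply (4) to $f_e$ on $I$. Since $f_o(0)=0$, we may apply (4) to $f_o$ on each half of $I$. We obtain
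$$
\zeta^{1-\alpha}\ge 1-\beta+2^\alpha\beta .
$$
Concavity of $x\mapsto x^{\alpha-1}$ gives $\zeta^{1-\alpha}-1\le(\alpha-1)(\zeta^{-1}-1)$. Convexity of $\alpha\mapsto2^\alpha$ gives $2^\alpha\ge4-(4\log2)(2-\alpha)\ge3\alpha-2$, that is, $2^\alpha-1\ge3(\alpha-1)$. Hence
$$
\beta\le\frac{1-\zeta}{3\zeta}.
$$
Finally, $\bar t=2\int tf_ef_o$ and $\int t^2f_e^2\le v$. By the Cauchy–Schwarz inequality and (8),
$$
\bar t^{\,2}\le4\beta v\le\frac5{9\zeta}(1-\zeta)\le\frac{20}{21}(1-\zeta).
$$
This proves (7). ∎

## 4. Proof of Theorem A

Here $p=2$ and $1<\alpha<2$. For $a,b>0$ put
$$
F(a,b)=\Psi\Big(\frac1a,\frac1b\Big)=\Big(\frac{2ab}{a+b}\Big)^{2-\alpha}(ab)^{\alpha-1}=\frac{2ab}{a+b}\Big(\frac{a+b}2\Big)^{\alpha-1}. \tag{9}
$$
Extend $F$ continuously to $[0,\infty)^2$ by setting it equal to $0$ when $ab=0$. For a compact convex set $K\ni0$ define
$$
\Theta(K)=\frac1m\,\mathbb E\,F\big(h_K(G),h_K(-G)\big).
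$$

### Step 1: reduction to the barycenter

Let $u\in C_c^\infty(\Omega)$ with $\int u^2=1$, and let $\bar x=\int x\,u(x)^2dx\in\Omega$. We claim that
$$
\mathcal E_\Omega(u)\ge\Lambda_1\,\Theta(K_{\bar x}). \tag{10}
$$
By (3), it suffices to show that, for each $\theta\neq0$,
$$
\int_{\theta^\perp}\mathcal E_{I_{y,\theta}}(u_{y,\theta})\,d\sigma_\theta(y)\ge\Lambda_1F\big(h_{K_{\bar x}}(\theta),h_{K_{\bar x}}(-\theta)\big). \tag{11}
$$

We may assume that both arguments of $F$ are positive. Then neither $\theta$ nor $-\theta$ is a recession direction of $\Omega$. So the functions $\rho(\cdot,\pm\theta)$ are finite, positive and concave on $\Omega$. The function
$$
\log\Psi(A,B)=-(2-\alpha)\log\tfrac{A+B}2-(\alpha-1)(\log A+\log B)
$$
is jointly convex and decreasing in each variable, and hence so is $\Psi$. It follows that
$$
\psi(x)=\Psi\big(\rho(x,\theta),\rho(x,-\theta)\big)
$$
is convex on $\Omega$.

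Let $\mu(y)=\int u_{y,\theta}^2\,dt$. When $\mu(y)>0$, let
$$
x_y=\frac1{\mu(y)}\int(y+t\theta)\,u_{y,\theta}(t)^2dt\in\Omega .
$$
Then $\int\mu\,d\sigma_\theta=1$ and $\int x_y\,\mu(y)\,d\sigma_\theta(y)=\bar x$. By Proposition 4 and Jensen's inequality, the left side of (11) is at least
$$
\Lambda_1\int\psi(x_y)\mu(y)\,d\sigma_\theta(y)\ge\Lambda_1\psi(\bar x).
$$
By (5), this is (11).

### Step 2: a moment inequality

Let $K\ni0$ be compact and convex, and let $Z$ be a random vector in $K$ with mean zero. Fix $\theta$, and put $a=h_K(\theta)$, $b=h_K(-\theta)$ and $X=Z\cdot\theta$. Then $X$ has mean zero and takes values in $[-b,a]$.

If $ab=0$, then $X=0$ almost surely. Otherwise, convexity on $[-b,a]$ gives
$$
|X|\le\frac{2ab+(a-b)X}{a+b},\qquad X^2\le ab+(a-b)X .
$$
Taking expectations,
$$
\mathbb E_Z|X|\le\frac{2ab}{a+b},\qquad \mathbb E_ZX^2\le ab. \tag{12}
$$
The second bound is the Bhatia–Davis inequality [3]. Equality in it forces $X\in\{a,-b\}$ almost surely.

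In all cases, Hölder's inequality gives
$$
\mathbb E_Z|X|^\alpha\le(\mathbb E_Z|X|)^{2-\alpha}(\mathbb E_ZX^2)^{\alpha-1}\le F(a,b). \tag{13}
$$
Take $\theta=G$ and use $\mathbb E|z\cdot G|^\alpha=m|z|^\alpha$. This yields
$$
\Theta(K)\ge\mathbb E_Z|Z|^\alpha\ge(\mathbb E_Z|Z|)^\alpha. \tag{14}
$$
By Lemma 1, $\Theta(K_x)\ge r^{-\alpha}$ for every $x\in\Omega$. Together with (10), this proves $P^1(\Omega)\ge\Lambda_1r^{-\alpha}$.

### Step 3: equality

Scale so that $r=1$, and suppose $P^1(\Omega)=\Lambda_1$. By (10) there are $x_j\in\Omega$ such that $K_j=K_{x_j}$ satisfies $\Theta(K_j)\to1$. Let $Z_j\in K_j$ be given by Lemma 1.

We first show that the $K_j$ are uniformly bounded. For $z\in K_j$ we have $h_{K_j}(\theta)+h_{K_j}(-\theta)\ge|z\cdot\theta|$. The last expression in (9) and the first bound in (12) therefore give
$$
m\,\Theta(K_j)\ge2^{1-\alpha}\,\mathbb E_{Z_j}\mathbb E\big[|Z_j\cdot G|\,|z\cdot G|^{\alpha-1}\big]\ge c\,|z|^{\alpha-1}\,\mathbb E_{Z_j}|Z_j|\ge c\,|z|^{\alpha-1}.
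$$
Here $c>0$, because $\mathbb E[|e\cdot G||e'\cdot G|^{\alpha-1}]$ is a positive continuous function of the unit vectors $e,e'$.

After passing to a subsequence, $K_j\to K$ in the Hausdorff metric and $Z_j\to Z$ in law. Then $Z\in K$, $\mathbb E_ZZ=0$ and $\mathbb E_Z|Z|\ge1$. By dominated convergence, $\Theta(K)=1$. So equality holds throughout (14). Consequently $|Z|=1$ almost surely, and equality holds in (13) for almost every $\theta$.

For almost every $\theta$, the variable $Z\cdot\theta$ is not almost surely zero. Equality in (13) then forces equality in both parts of (12). Thus, for almost every $\theta$,
$$
z\cdot\theta\in\{h_K(\theta),-h_K(-\theta)\}\quad\text{for every $z$ in the support of $Z$}.
$$
Three distinct points have distinct scalar products with almost every $\theta$. So the support has at most two points. Since $Z$ has mean zero and unit length, its support is $\{e,-e\}$ for a unit vector $e$. The last display now gives $h_K(\theta)=|e\cdot\theta|$.

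Hence $h_{K_j}(y)\to|e\cdot y|$ for every $y$. By (5), $1_{\Omega-x_j}\to1_{\{|e\cdot y|<1\}}$ almost everywhere, so $\Omega$ is asymptotic to a slab of width $2$. Lemma 2 gives the converse. ∎

## 5. Proof of Theorem B

Let $1<p<\infty$ and $0<s<1$, and scale so that $r=1$. Write $J(t)=|t|^{p-2}t$.

### Step 1: a circumscribed polyhedron

The following reduction is classical (compare [2, 13]).

**Lemma 5.** *After a translation of $\Omega$, there are distinct unit vectors $\nu_1,\dots,\nu_N$ and numbers $\lambda_i>0$ with $\sum\lambda_i\nu_i=0$ such that*
$$
h(x):=\max_i\nu_i\cdot x<1\qquad\text{for all }x\in\Omega .
$$

*Proof.* Assume $0\in\Omega$ and take $Z\in K_0$ from Lemma 1. Let $f(x)$ be the maximum of $(z\cdot x-1)/|z|$ over the nonzero values $z$ of $Z$. By (5), $f<0$ on $\Omega$. Moreover,
$$
f(x)\,\mathbb E_Z|Z|\ge\mathbb E_Z\big[(Z\cdot x-1)1_{Z\ne0}\big]\ge-1,
$$
so $f\ge-1$ everywhere.

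A maximum of finitely many affine functions that is bounded below attains its minimum, say at $x_0$. At $x_0$, the origin is a convex combination of the gradients of the active affine functions. Let the $\nu_i$ be the gradients with positive weight. For $x\in\Omega$ we have $\nu_i\cdot(x-x_0)\le f(x)-f(x_0)<1$. Translate $x_0$ to the origin. ∎

Let $V$ be the span of the $\nu_i$ and let $k=\dim V\ge1$. The function $h$ is nonnegative, depends only on the projection onto $V$, and is positive on $V\setminus\{0\}$. Hence $T=\{x\in V:h(x)<1\}$ is a bounded polytope. Its facets lie in hyperplanes at distance $1$ from the origin. If $k=1$, then $h(x)=|e\cdot x|$ for a unit vector $e$.

### Step 2: a Gaussian comparison

**Lemma 6.** *For every bounded nonincreasing $Q:[0,\infty)\to\mathbb R$, every $x\in\mathbb R^n$ and every $t\in\mathbb R$,*
$$
\mathbb E\,Q\big(h(x+tG)\big)\le\mathbb E\,Q\big(|h(x)+tg|\big).
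$$

*Proof.* Let $\nu(y)$ be the first $\nu_i$ attaining the maximum in $h(y)$. Then
$$
h(y')-h(y)\ge\nu(y)\cdot(y'-y)\qquad\text{for all }y,y'. \tag{15}
$$
Let $\mathsf B$ be Brownian motion in $\mathbb R^n$ started at $x$, and set
$$
Y_\tau=h(x)+\int_0^\tau\nu(\mathsf B_\sigma)\cdot d\mathsf B_\sigma .
$$
Since $|\nu|=1$, Lévy's characterization shows that $Y$ is a real Brownian motion started at $h(x)$.

Sum (15) along partitions of $[\sigma,\tau]$ with mesh tending to zero. The field $\nu$ is bounded and continuous off a null set, so the Riemann sums converge in $L^2$ to the Itô integral. By continuity of paths, almost surely
$$
h(\mathsf B_\tau)-h(\mathsf B_\sigma)\ge Y_\tau-Y_\sigma\qquad\text{for all }0\le\sigma\le\tau .
$$
Taking $\sigma=0$ gives $h(\mathsf B_\tau)\ge Y_\tau$. Since $h\ge0$, we also have $h(\mathsf B_\tau)\ge Y_\tau-Y_\sigma$ for every $\sigma\le\tau$. Thus
$$
h(\mathsf B_\tau)\ge Y_\tau-\min\Big\{0,\min_{\sigma\le\tau}Y_\sigma\Big\}.
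$$
The right side is the Skorokhod reflection of $Y$ at $0$, which has the same law as $|Y_\tau|$ [16, Chapter VI, §2]. Take $\tau=t^2$. ∎

### Step 3: the one-dimensional ground state

The infimum $\Lambda_2$ is attained in the closure of $C_c^\infty(-1,1)$ in $W^{s,p}(\mathbb R)$, and minimizers are bounded [7, §3]. Symmetric decreasing rearrangement does not increase $\mathcal E_{\mathbb R}$ [9, Appendix A]. So there is a bounded even minimizer $W\ge0$ that is nonincreasing on $[0,\infty)$ and zero on $[1,\infty)$. Its Euler–Lagrange equation is
$$
\iint_{\mathbb R^2}\frac{J(W(\xi)-W(\eta))\,(\phi(\xi)-\phi(\eta))}{|\xi-\eta|^{1+\alpha}}\,d\xi\,d\eta=\Lambda_2\int W^{p-1}\phi \tag{16}
$$
for all $\phi\in W^{s,p}(\mathbb R)$ compactly supported in $(-1,1)$.

We have $W>0$ on $(-1,1)$. Otherwise $W$ would vanish on an interval $(\xi_0,1)$. A nonzero $\phi\ge0$ supported there would make the left side of (16) negative and the right side zero.

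Fix $u\in C_c^\infty(\Omega)$, and define
$$
U=1_\Omega\cdot(W\circ h),\qquad \Phi=\frac{|u|^p}{U^{p-1}}\ \text{ on }\Omega,\qquad\Phi=0\ \text{ off }\Omega .
$$
Since $\max_{\operatorname{supp}u}h<1$, the function $\Phi$ is bounded and compactly supported.

By polar coordinates with respect to $T$, the image of the measure $|u|^pdx$ under $h$ has density
$$
\varphi(\xi)=\xi^{k-1}\int_{\partial T}\int_{V^\perp}|u(\xi y+w)|^p\,dw\,d\mathcal H^{k-1}(y),\qquad\xi\ge0 .
$$
This density is Lipschitz on $[0,\infty)$ and has compact support in $[0,1)$. Put
$$
\phi(\xi)=\tfrac12\,\varphi(|\xi|)\,W(\xi)^{1-p}\quad\text{for }|\xi|<1,\qquad \phi(\xi)=0\quad\text{otherwise}.
$$
In this formula $W$ may be replaced by $\max\{W,\varepsilon\}$ for a small $\varepsilon>0$. So $\phi$ is a compactly supported Lipschitz function times a bounded Lipschitz function of $W$. Hence $\phi$ is admissible in (16). By construction,
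$$
\int W^{p-1}\phi=\int|u|^p,\qquad \int_{\mathbb R^n}\Phi(x)R(h(x))\,dx=\int_{\mathbb R}\phi R \tag{17}
$$
for every bounded even Borel function $R$.

### Step 4: the inequality, with a remainder

The discrete Picone inequality [6, Proposition 4.2] (see also [9]) states that
$$
|c-d|^p\ge J(a-b)\big(c^pa^{1-p}-d^pb^{1-p}\big)\qquad\text{for }a,b>0,\ c,d\ge0.
$$
It gives
$$
|u(x)-u(y)|^p\ge J(U(x)-U(y))\,(\Phi(x)-\Phi(y))
$$
for $x,y\in\Omega$. If either point lies outside $\Omega$, this holds with equality. Put $y=x+tG$, integrate, and use the symmetry of $G$:
$$
\mathbb E\int|u(x)-u(x+tG)|^pdx\ge2\int\Phi(x)\,\mathbb E\,J\big(U(x)-U(x+tG)\big)\,dx. \tag{18}
$$

For $x\in\Omega$ let $q_x(\tau)=1-J(1-\tau/U(x))$. This function is strictly increasing, $q_x(0)=0$, and
$$
\Phi(x)J(U(x)-\tau)=|u(x)|^p\,(1-q_x(\tau)).
$$
Define
$$
\begin{aligned}
D_1(x,t)&=\mathbb E\,q_x\big(W(h(x)+tg)\big)-\mathbb E\,q_x\big(W(h(x+tG))\big),\\
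D_2(x,t)&=\mathbb E\big[1_{\{x+tG\notin\Omega\}}\,q_x\big(W(h(x+tG))\big)\big].
\end{aligned}
$$
Clearly $D_2\ge0$. Lemma 6 with $Q=q_x\circ W$ gives $D_1\ge0$. The right side of (18) equals
$$
2\int\Phi(x)\,\mathbb E\,J\big(W(h(x))-W(h(x)+tg)\big)\,dx+2\int_\Omega|u|^p\,(D_1+D_2)\,dx .
$$
By (17) and the symmetry of $g$, the first term equals
$$
\mathbb E\int_{\mathbb R}J\big(W(\xi)-W(\xi+tg)\big)\big(\phi(\xi)-\phi(\xi+tg)\big)\,d\xi .
$$

Now integrate against $m^{-1}|t|^{-1-\alpha}dt$. By (2) in dimension one, the last expression becomes the left side of (16), which converges absolutely by Hölder's inequality. The left side of (18) becomes $\mathcal E_{\mathbb R^n}(u)$. Using (17), we conclude that
$$
\mathcal E_{\mathbb R^n}(u)\ge\int_\Omega\big(\Lambda_2+\delta(x)\big)|u(x)|^pdx,\qquad \delta(x)=\frac2m\int_{\mathbb R}\frac{D_1(x,t)+D_2(x,t)}{|t|^{1+\alpha}}\,dt\ge0. \tag{19}
$$
In particular $P^2(\Omega)\ge\Lambda_2$.

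### Step 5: equality

Suppose $P^2(\Omega)=\Lambda_2$. Since $\delta$ does not depend on $u$, (19) gives points $x_j\in\Omega$ with $\delta(x_j)\to0$. For all $x\in\Omega$ and $\tau>0$,
$$
q_x(\tau)\ge q_*(\tau):=1-J(1-\tau/\sup W)>0 .
$$

Assume first that $k\ge2$. Let $x\in\Omega$, $0<\eta\le1$ and $t\ge1$. Bounding the Gaussian densities on $V$ and on $\mathbb R$, and using $0\le h(x)<1$, we get
$$
\mathbb P\big(h(x+tG)<\eta\big)\le\frac{|T|\,\eta^k}{(2\pi t^2)^{k/2}}\le\frac{C\eta}{t^2},\qquad \mathbb P\big(|h(x)+tg|<\eta\big)\ge\frac{c\,\eta}t .
$$
So there is $t_0$, independent of $x$ and $\eta$, such that the first probability is at most half the second when $t\ge t_0$.

The function $q_x\circ W$ is nonincreasing on $[0,\infty)$ and vanishes on $[1,\infty)$. The layer-cake formula therefore gives
$$
D_1(x,t)\ge\tfrac12\,\mathbb E\,q_x\big(W(h(x)+tg)\big)\ge\frac{c}{4t}\,q_*\big(W(\tfrac12)\big)\qquad(t\ge t_0).
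$$
Thus $\inf_\Omega\delta>0$, a contradiction.

Hence $k=1$, and $\Omega\subset S=\{y:|e\cdot y|<1\}$. Applying (2) to the term $D_2$ gives
$$
\delta(x_j)\ge2c_{n,\alpha}\int_{S\setminus\Omega}\frac{q_*(W(e\cdot y))}{|x_j-y|^{n+\alpha}}\,dy .
$$
Let $x_j'=x_j-(e\cdot x_j)e$. Then $S-x_j'=S$ and $|x_j-x_j'|<1$. It follows that
$$
\int_{S\setminus(\Omega-x_j')}\frac{q_*(W(e\cdot y))}{(1+|y|)^{n+\alpha}}\,dy\longrightarrow0 .
$$
The integrand is positive on $S$ and independent of $j$. Therefore $1_{\Omega-x_j'}\to1_S$ in $L^1_{\rm loc}$. Lemma 2 gives the converse. ∎

## 6. Proof of Proposition C

**(a)** We may assume $r=1$, and also $\alpha>1$, since otherwise $\Lambda_1=0$. The function $d=\operatorname{dist}(\cdot,\partial\Omega)$ is concave on $\Omega$. It satisfies $0<d\le1$, and $|\nabla d|=1$ almost everywhere.

Let $u\in C_c^\infty(\Omega)$. On $I=I_{y,\theta}$ put $f=u_{y,\theta}$, and let $\ell$ be the right derivative of $t\mapsto d(y+t\theta)$. Then $\ell$ is nonincreasing and $\int_I\ell_+\le1$.

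For $\kappa>0$, the set $\{\ell>\kappa\}$ is a possibly empty initial segment of $I$, of finite length $A(\kappa)$. Put $M(\kappa)=\int_0^\kappa A$. Then $\kappa A(\kappa)\le M(\kappa)\le1$. By Lemma 3(a),
$$
\begin{aligned}
\frac{\Lambda_1}2\int_I\ell_+^\alpha|f|^p
&=\frac{\Lambda_1}2\int_0^\infty\alpha\kappa^{\alpha-1}\int_{\{\ell>\kappa\}}|f|^p\,dt\,d\kappa\\
&\le\mathcal E_{\{\ell>0\}}(f)\int_0^\infty\alpha\kappa^{\alpha-1}A(\kappa)^\alpha\,d\kappa\\
&\le\mathcal E_{\{\ell>0\}}(f)\int_0^\infty\alpha M^{\alpha-1}M'\,d\kappa\le\mathcal E_{\{\ell>0\}}(f).
\end{aligned}
$$
Adding the corresponding bound on $\{\ell<0\}$ gives $\mathcal E_I(f)\ge\frac{\Lambda_1}2\int_I|\ell|^\alpha|f|^p$. By (3),
$$
\mathcal E_\Omega(u)\ge\frac{\Lambda_1}{2m}\int_\Omega\mathbb E|\nabla d\cdot G|^\alpha\,|u|^p\,dx=\frac{\Lambda_1}2\int_\Omega|u|^p .
$$

**(b)** The inequality $P^1(\mathbb R^{n-k}\times\omega)\le P^1(\omega)$ is [14, Proposition 3.2]. For the converse, let $u\in C_c^\infty(\mathbb R^{n-k}\times\omega)$ and set $v(y)=\|u(\cdot,y)\|_{L^p}$. Then $v$ is Lipschitz and compactly supported in $\omega$, and $\int v^p=\int|u|^p$.

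Write $G=(G',G'')\in\mathbb R^{n-k}\times\mathbb R^k$. The reverse triangle inequality gives
$$
\int_{\mathbb R^{n-k}}|u(x,y)-u(x+tG',y+tG'')|^pdx\ge|v(y)-v(y+tG'')|^p .
$$
Using (2) in dimensions $n$ and $k$, we obtain
$$
\mathcal E_{\mathbb R^{n-k}\times\omega}(u)\ge\mathcal E_\omega(v)\ge P^1(\omega)\int|u|^p.
$$

**(c)** When $sp\le1$, the space $C_c^\infty(D)$ is dense in $W^{s,p}(D)$ for every bounded Lipschitz domain $D$ (see [14, §2]). By a partition of unity, the restriction to $\Omega$ of any function in $C_c^\infty(\mathbb R^n)$ is therefore a $W^{s,p}(\Omega)$-limit of functions in $C_c^\infty(\Omega)$. Such restrictions may be used as test functions.

Let $B_R$ be the ball of radius $R$ about the origin. Fix $\chi\in C_c^\infty(B_2)$ with $\chi=1$ on $B_1$, and set $\chi_R=\chi(\cdot/R)$. By scaling,
$$
\sup_x\int_{\mathbb R^n}\frac{|\chi_R(x)-\chi_R(y)|^p}{|x-y|^{n+\alpha}}\,dy\le CR^{-\alpha}.
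$$
The integrand vanishes unless $x$ or $y$ lies in $B_{2R}$. So, for large $R$,
$$
P^1(\Omega)\le C'R^{-\alpha}\,\frac{|\Omega\cap B_{2R}|}{|\Omega\cap B_R|}.
$$
Since $|\Omega\cap B_R|=O(R^n)$, the last quotient is at most $2^{n+1}$ for arbitrarily large $R$. Hence $P^1(\Omega)=0$. ∎
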